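\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Negative curves and contractions on very general blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a regular projective variety of positive geometric genus, a curve and a hypersurface that share $s$ very general points meet in at least $s$ other points, whatever their multiplicities. This sharp inequality bounds the negative curves of very general blow-ups and describes their contractions, for any number of centers. A weaker statement is obtained for $\P^2$.
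\end{abstract}

\maketitle

\section*{Introduction}

The Segre--Harbourne--Gimigliano--Hirschowitz conjecture has the following well known consequence.

\begin{conj}\label{conj}
On the blow-up of $\P^2$ at very general points, every integral curve of negative self-intersection is a $(-1)$-curve.
\end{conj}

Nagata's conjecture, which follows from this one, was recently proved in \cite{Op1}. Its analogue for sufficiently many points of equal weight on any polarized surface was proved in \cite{Op2}; see \cite{Ito} for an exposition. For arbitrary weights and an arbitrary number of points, de Fernex \cite{dF} showed that, on any surface, a negative curve with a double point at one of the centers is a $(-1)$-curve.

Conjecture~\ref{conj} also predicts that a very general blow-up has no unexpected morphisms: its fibrations should be rulings, and its birational contractions should be blow-downs of $(-1)$-curves. The same questions arise for other surfaces (cf.\ \cite{DS}). In this paper we answer the question on morphisms for every surface with $p_g>0$ and $q=0$, with no assumption on the number of centers or on the multiplicities. We do not prove Conjecture~\ref{conj}; what the method gives for the plane is Theorem~\ref{plane} below.

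Let $X$ be a smooth projective variety of dimension $n\ge2$, and write $p_g(X)=h^0(K_X)$ and $q(X)=h^1(\O_X)$. Let $f:Y\to X$ be the blow-up at very general points $x_1,\dots,x_r$, called the \emph{centers}, with exceptional divisors $E_1,\dots,E_r$. Our main result is the following.

\begin{thm}\label{main}
Assume that $p_g(X)>0$. Let $D$ be an effective divisor on $X$, and let $\Gamma\subset X$ be a reduced curve with no component contained in $D$. If the set $\Gamma\cap D$ consists of $s$ centers and $\iota$ other points, then
$$
\iota\ge s-q(X).
$$
\end{thm}

Equality occurs on K3 surfaces and on abelian surfaces (Remark~\ref{sharp}). Since the inequality involves neither degrees nor multiplicities, it applies to all curves at once.

\begin{thm}\label{contr}
Assume that $p_g(X)>0$ and $q(X)=0$.
\begin{enumerate}
\item[(i)] If a morphism from $Y$ to a projective variety contracts an integral curve $C$, then it contracts every $E_i$ meeting $C$ to a point.
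\item[(ii)] Let $n=2$, and let $C\subset Y$ be the strict transform of an integral curve passing through exactly $s\ge1$ centers. If $m$ is its multiplicity at any one of them, then
$$
C^2\ge s-\max\{m,2\}.
$$
In particular, if $C^2<0$, then either all $s$ multiplicities are at least $s+1$, or $s=m=1$ and $f(C)$ moves in a base point free pencil on $X$.
\end{enumerate}
\end{thm}

On the plane, Conjecture~\ref{conj} predicts that a contracted curve of degree $d$ and multiplicities $m_i$ satisfies $3d>\sum m_i$. We obtain this inequality with all but nine of the multiplicities replaced by $1$.

\begin{thm}\label{plane}
Let $X=\P^2$ and $r\ge10$. Let $C\subset Y$ be the strict transform of an integral curve of degree $d$ with multiplicities $m_1,\dots,m_r\ge1$ at the centers. Suppose that some morphism from $Y$ to a projective variety contracts $C$ and none of the $E_i$. Then
$$
3d>m_1+\dots+m_9+(r-9).
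$$
\end{thm}

The idea of tracing a holomorphic form over a moving zero-cycle, and of bounding dimensions by isotropy, is due to Mumford \cite{Mum}. For one point on a surface, Theorem~\ref{contr}(i) can be deduced directly from his theorem. Here we let all the centers move independently and compute the trace by residues, which allows for any dimension and for forms with poles. Part (ii) combines this with the differentiation argument of Ein--Lazarsfeld and Xu \cite{EL,Xu}, which gives $C^2\ge-m$. It should be compared with the refinement in \cite{KSS}, where the gonality of the curve appears in place of $s$.

We work over $\C$. The meaning of ``very general'' is fixed in Definition~\ref{defi}.

\section{Geometry of the semiample cone}

In this section we draw the consequences of Theorem~\ref{contr}(i), whose proof is given in the next section. We assume throughout that $p_g(X)>0$ and $q(X)=0$. By a \emph{contraction} of $Y$ we mean a surjective morphism with connected fibers onto a normal projective variety of positive dimension.

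\begin{cor}\label{surf}
Let $X$ be a surface, and let $\varphi:Y\to Z$ be a contraction.
\begin{enumerate}
\item[(a)] If $Z$ is a curve, then $\varphi$ factors through $X$.
\item[(b)] If $Z$ is a surface, then every integral curve contracted by $\varphi$ is one of the $E_i$ or is disjoint from all of them.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), each $E_i$ meets a component of some fiber, so it is contracted. Hence $\varphi$ descends to $X$.

In case (b), suppose that a contracted curve $C$, not exceptional for $f$, meets some $E_i$. All the $E_j$ meeting $C$ are contracted, so $\varphi$ contracts the support of $f^*f(C)$. Since $\varphi$ is birational, $f(C)^2<0$. Thus $f(C)$ is the only effective divisor in its numerical class, and it is therefore defined over the field $k$ of Definition~\ref{defi}. Such a curve contains no center.
\end{proof}

\begin{cor}\label{rank1}
If $X$ has Picard number one, then the only contractions of $Y$ are the $2^r$ blow-downs of subsets of $\{E_1,\dots,E_r\}$.
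\end{cor}

\begin{proof}
Let $\varphi:Y\to Z$ be a contraction, and write the pull-back of an ample divisor as $L=f^*A-\sum t_iE_i$, with $t_i\ge0$. The divisor $A$ has an effective multiple. It is not numerically trivial, because $L$ is nef and not numerically trivial. So $A$ is ample.

Suppose that $\varphi$ contracts an integral curve $C$ that is not exceptional for $f$. Then $t_i=0$ whenever $E_i$ meets $C$, and so $0=L\cdot C=A\cdot f(C)>0$, a contradiction. Hence $\varphi$ contracts the same curves as the blow-down of the $E_i$ with $t_i=0$, and the two contractions agree.
\end{proof}

This applies, for instance, to a very general surface of degree at least $4$ in $\P^3$, and to every smooth hypersurface of degree at least $n+2$ in $\P^{n+1}$ when $n\ge3$.

For an ample divisor $A$ on $X$, the Seshadri constant at the centers is the largest $\epsilon$ such that $f^*A-\epsilon\sum E_i$ is nef.

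\begin{cor}\label{sesh}
If $\epsilon$ is rational, then $L=f^*A-\epsilon\sum E_i$ is not semiample. If moreover $r\epsilon^n<A^n$, then the section ring of $L$ is not finitely generated.
\end{cor}

\begin{proof}
The divisor $L$ is not ample. If it were semiample, the associated morphism would contract a curve $C$ and none of the $E_i$. As $A$ is ample, $C$ meets some $E_i$, contradicting Theorem~\ref{contr}(i). Finally, a nef and big divisor with finitely generated section ring is semiample \cite[Theorem~2.3.15]{Laz}.
\end{proof}

Thus on these varieties the failure of finite generation discovered by Zariski \cite{Zar} accompanies every rational submaximal Seshadri constant at very general points.

\section{Curves through very general points}

\begin{defi}\label{defi}
Fix a countable algebraically closed field $k\subset\C$ over which $X$ is defined. The points $x_1,\dots,x_r\in X$ are \emph{very general} if $(x_1,\dots,x_r)$ lies on no proper closed subvariety of $X^r$ defined over $k$.
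\end{defi}

\begin{rmk}\label{spread}
Let $\Gamma$ and $D$ be as in Theorem~\ref{main}, and let $I$ be the set of the $s$ indices with $x_i\in\Gamma\cap D$. The centers, the divisor $D$, the normalization of $\Gamma$, and its points over $D$ are all defined over a finitely generated extension of $k$. This extension is the function field of a smooth variety $T$. After shrinking $T$ and extending scalars to $\C$, we obtain:
\begin{enumerate}
\item[(a)] a smooth morphism $(x_1,\dots,x_r):T\to X^r$;
\item[(b)] a family $\{D_t\}_{t\in T}$ of effective divisors on $X$;
\item[(c)] a smooth projective family $\pi:\cC\to T$ of possibly disconnected curves, with a morphism $e:\cC\to X$;
\item[(d)] disjoint sections $\sigma_a$ of $\pi$ and integers $\nu_a>0$ such that $D_t$ pulls back to $\sum_a\nu_a\sigma_a(t)$ on $\cC_t$.
\end{enumerate}
The morphism in (a) is dominant because the centers are very general, and it can be taken smooth by generic smoothness. Each $z_a:=e\circ\sigma_a$ is either one of the $x_i$ with $i\in I$, or one of $\iota$ further morphisms $y_1,\dots,y_\iota:T\to X$. We can therefore write
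\begin{equation}\label{cycle}
\sum_a\nu_az_a=\sum_{i\in I}\mu_ix_i+\sum_{j=1}^{\iota}\lambda_jy_j,
\qquad \mu_i,\lambda_j>0 .
\end{equation}
The original data correspond to a complex point of $T$.
\end{rmk}

We start with the trace formula.

\begin{prop}\label{trace}
Let $T$ be a smooth variety carrying data as in \textup{(b)}, \textup{(c)} and \textup{(d)}. Let $B$ be an effective divisor on $X$, possibly zero, and let $\omega\in H^0(X,K_X+B)$. Assume that:
\begin{enumerate}
\item[(1)] $D_t=\Div(F_t)$ for a morphism $F:T\to H^0(X,L)$, where $L$ is a fixed line bundle;
\item[(2)] $F_t|_B$ does not depend on $t$, and no $z_a(t)$ lies on $B$.
\end{enumerate}
Then $\sum_a\nu_a\,z_a^*\omega=0$ as an $n$-form on $T$.
\end{prop}

\begin{proof}
Trivialize $L$ on an open set $U\subset X$, so that $F$ becomes a function on $U\times T$, and put
$$
\Psi=\frac{dF}{F}\wedge\omega .
$$
A change of trivialization multiplies $F$ by a unit $g$ on $U$, and adds $(dg/g)\wedge\omega$ to $\Psi$. This term is an $(n+1)$-form on $U$, so it is zero. Hence $\Psi$ is a well defined rational $(n+1)$-form on $X\times T$.

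For the same reason $\Psi=(d_TF/F)\wedge\omega$, where $d_T$ is the differential along $T$. By (2), the coefficients of $d_TF$ are divisible by a local equation of $B$. So $\Psi$ is regular outside $\{F=0\}$.

Pull $\Psi$ back to $\cC$ by $(e,\pi)$. The result is regular away from the sections $\sigma_a$. Near a point of $\sigma_a$, let $w$ be a local equation of the section. There $F$ is $w^{\nu_a}$ times a unit and $e^*\omega$ is regular, so the pull-back equals
$$
\nu_a\,\frac{dw}{w}\wedge e^*\omega+(\text{regular form}).
$$
Since $\pi$ is smooth of relative dimension one, there is a natural surjection
$$
\Omega^{n+1}_{\cC}\longrightarrow\Omega^1_{\cC/T}\otimes\pi^*\Omega^n_T .
$$
Apply it to our form and restrict to a fiber $\cC_t$. We obtain a rational $1$-form on $\cC_t$ with values in the vector space $\bigwedge^nT_t^*T$. Its only poles are simple poles at the points $\sigma_a(t)$, with residues $\nu_a(z_a^*\omega)_t$. The residue theorem on $\cC_t$ gives the result.
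\end{proof}

\begin{lem}\label{linear}
Let $W_1,\dots,W_s$ be vector spaces of dimension $n\ge2$, and let $\omega_i$ be a nonzero $n$-form on $W_i$. If $\sum\omega_i$ vanishes on a subspace $V\subset\bigoplus W_i$, then $\codim V\ge s$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Suppose first that some projection of $V$ is not onto, say that its image $V_1\subset W_1$ is a proper subspace. Then $\omega_1$ vanishes on $V$, so $\sum_{i>1}\omega_i$ vanishes on the image $V'$ of $V$ in $\bigoplus_{i>1}W_i$. As $V\subset V_1\oplus V'$, we get $\codim V\ge1+(s-1)$.

Suppose now that $V$ surjects onto every $W_i$. General vectors $v_1,\dots,v_{n-2}\in V$ have linearly independent images in each $W_i$. Contracting $\sum\omega_i$ with these vectors gives a direct sum of $s$ alternating forms of rank two. This is a $2$-form of rank $2s$ for which $V$ is isotropic, so $\codim V\ge s$.
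\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $0\ne\omega\in H^0(X,K_X)$, and take $T$ as in Remark~\ref{spread}. Let $t\in T$ be general, so that $\omega$ vanishes at none of the points $x_i(t)$. Let $T'$ be the fiber through $t$ of the morphism
$$
T\to\Pic(X),\qquad t\mapsto\O_X(D_t).
$$
By generic smoothness, $T'$ is smooth at $t$, of codimension at most $q(X)$. After shrinking $T'$ around $t$, the divisors that it parametrizes are given by a morphism $F:T'\to H^0(X,L)$ for a fixed $L$. Proposition~\ref{trace}, with $B=0$, and \eqref{cycle} give
\begin{equation}\label{identity}
\sum_{i\in I}\mu_i\,x_i^*\omega+\sum_{j=1}^{\iota}\lambda_j\,y_j^*\omega=0
\quad\text{on }T'.
\end{equation}

For each $j$ choose a hyperplane $H_j\subset T_{y_j(t)}X$, and set
$$
V_0=\{v\in T_tT'\mid dy_j(v)\in H_j\text{ for all }j\}.
$$
This subspace has codimension at most $q(X)+\iota$ in $T_tT$. Every $y_j^*\omega$ vanishes on it, because an $n$-form vanishes on a hyperplane. By \eqref{identity}, the form $\sum_{i\in I}\mu_i\,\omega_{x_i(t)}$ vanishes on the image $V$ of $V_0$ in $\bigoplus_{i\in I}T_{x_i(t)}X$. Since $T_tT$ surjects onto this direct sum, Lemma~\ref{linear} gives
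$$
s\le\codim V\le q(X)+\iota .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contr}]
(i) Let $\varphi:Y\to\P^N$ contract $C$. Suppose that $E_i$ meets $C$ and that $\varphi(E_i)$ is not a point. A nonconstant morphism from $E_i\cong\P^{n-1}$ is finite, so $C$ is not contained in $E_i$. As the $E_j$ are disjoint, $\Gamma=f(C)$ is a curve, and it contains $x_i$.

Choose a hyperplane $H$ that misses the point $\varphi(C)$ and contains no $\varphi(E_j)$. The divisor $\varphi^*H$ is disjoint from $C$, has no exceptional component, and meets $E_i$. Hence $D=f_*\varphi^*H$ contains $x_i$ and meets $\Gamma$ only at centers. Thus $s\ge1$ and $\iota=0$, contradicting Theorem~\ref{main}.

(ii) Write $\Gamma=f(C)=\Div(F)$ with $F\in H^0(X,L)$. Let $m_j$ be the multiplicity of $\Gamma$ at $x_j$, and assume $m=m_1$. As in Remark~\ref{spread}, we spread $\Gamma$ and the centers out over a variety $T$ that is smooth over $X^r$. Since $q(X)=0$, the curves of the family are locally given by sections $F_t\in H^0(X,L)$, of multiplicity at least $m_j$ at $x_j(t)$.

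Let $\phi$ be the leading form of $F$ at $x_1$, and choose $w\in T_{x_1}X$ with $\partial_w\phi\ne0$. At the point of $T$ corresponding to $\Gamma$, take a tangent vector mapping to $(w,0,\dots,0)$, and let $G\in H^0(X,L)$ be the derivative of $F_t$ along it. In local coordinates $u$, differentiating the relation
$$
F_t(x_j(t)+u)\in(u)^{m_j}
$$
shows that $G$ has multiplicity at least $m_j$ at $x_j$ for $j\ne1$, and leading form $-\partial_w\phi$, of degree $m-1$, at $x_1$. In particular $G$ is not a scalar multiple of $F$. As $\Gamma$ is integral and linearly equivalent to $D=\Div(G)$, it is not contained in $D$.

Let $\iota$ be the number of points of $\Gamma\cap D$ that are not centers. Then
$$
\Gamma^2=\Gamma\cdot D\ge m(m-1)+\sum_{j\ne1}m_j^2+\iota,
$$
that is, $C^2\ge\iota-m$. The curves $\Gamma$ and $D$ share $s$ centers if $m\ge2$, and $s-1$ centers if $m=1$. Theorem~\ref{main} now gives $C^2\ge s-\max\{m,2\}$.

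Suppose that $C^2<0$. If all the multiplicities are at least $2$, then each is at least $s-C^2\ge s+1$. If $m=1$, then $s=1$ and $C^2=-1$. In this case $\Gamma\cdot D=0$, so $F$ and $G$ span a base point free pencil.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $S$ be the blow-up of $\P^2$ at $x_1,\dots,x_9$, and let $B\subset S$ be the strict transform of the smooth cubic through these points. Both are defined over the algebraic closure $k'$ of $k(x_1,\dots,x_9)$, and $x_{10},\dots,x_r$ are very general points of $S$ with respect to $k'$. In particular they do not lie on $B$. Let $\omega$ be a generator of $H^0(S,K_S+B)$.

Let $D\subset S$ be the image of $C$, and set $L=\O_S(D)$. Since $D$ contains $x_{10}$, it is different from $B$, and
$$
b:=D\cdot B=3d-m_1-\dots-m_9\ge0 .
$$
The pull-back of a general hyperplane under the given morphism is disjoint from $C$ and meets every $E_i$ without containing it. Let $\Gamma\subset S$ be its reduced image. Then $\Gamma\cap D=\{x_{10},\dots,x_r\}$.

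Apply Remark~\ref{spread} to $\Gamma$ and $D$ on $S$. Restriction to $B$ defines a morphism from $T$, suitably shrunk, to the complete linear system of $L|_B$. As $B$ is an elliptic curve, this system has dimension $\max\{b-1,0\}$. On the fiber $T'$ through a general point $t$, we can locally scale the equations $F_t$ so that $F_t|_B$ is constant. Proposition~\ref{trace} gives
$$
\sum_{i\ge10}\mu_i\,x_i^*\omega=0\quad\text{on }T'.
$$
As in the proof of Theorem~\ref{main}, Lemma~\ref{linear} yields
$$
r-9\le\codim T'\le\max\{b-1,0\}.
$$
Since $r\ge10$, we conclude that $b>r-9$.
\end{proof}

\begin{rmk}\label{sharp}
The three inequalities are sharp.

Let $X\subset\P^g$ be a K3 surface of degree $2g-2$. Two general hyperplane sections through $s=g-1$ centers meet in at most $g-1$ other points, so equality holds in Theorem~\ref{main}. The hyperplane section through $s=g$ centers has $C^2=s-2$, which is equality in Theorem~\ref{contr}(ii).

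On the Jacobian of a curve of genus two, there are two translates of the theta divisor through two general points, and they meet nowhere else. This is equality in Theorem~\ref{main} with $s=q=2$ and $\iota=0$, so the term $q(X)$ cannot be dropped.

For $d\ge5$, the plane curve of degree $d$ with multiplicity $d-1$ at $x_1$ and passing through $2d$ other centers gives a $(-1)$-curve. For this curve the right hand side in Theorem~\ref{plane} equals $3d-1$.
\end{rmk}

\begin{rmk}
In \eqref{identity} the multiplicities enter only through the coefficients $\mu_i$, and Lemma~\ref{linear} does not see their size. This is why the method applies to all multiplicities. It is also why it stops short of the inequality $3d>\sum m_i$ on the plane, where $\omega$ must have poles.
\end{rmk}

\end{document}
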